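\documentclass[a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{pifont}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newenvironment{Enumerate}{\begin{enumerate}[label={\rm(\roman*)}]}{\end{enumerate}}
\newenvironment{Itemize}{\begin{itemize}[label=$\triangleright$,leftmargin=15pt]}{\end{itemize}}
\newcommand{\step}[2]{\par\smallskip\noindent\ding{#1}\ \textit{#2}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cbar}{\overline{\C^+}}
\newcommand{\mft}{\mathfrak t}
\newcommand{\tc}{\mathring t}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
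\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\begin{flushleft}
{\Large\textbf{Regularly varying Weyl coefficients of canonical systems:\\[2mm]
an elementary proof}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent
\textbf{Abstract:}
Langer, Pruckner and Woracek determined all two-dimensional canonical systems whose Weyl
coefficient behaves at $i\infty$ like a complex multiple of a regularly varying function, and
they computed the leading term. We give a short proof of their theorem, including the cases of
rapid variation and the explicit constants. It does not use de~Branges' inverse spectral theorem,
whose role is taken over by an application of Liouville's theorem. The Hamiltonian is encoded by
two scalar functions which rescale in the same way as the Weyl coefficient, so that one
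compactness argument gives both implications. The constant in the leading term is read off from
a Laplace integral.
}

\section{Introduction}

This paper is concerned with the \emph{canonical system}
\begin{equation}\label{sys}
  y'(t)=zJH(t)y(t),\qquad t\in(0,L),
\end{equation}
in which $0<L\le\infty$, $z\in\C$ and $J=\sm0{-1}10$. By a \emph{Hamiltonian} we mean a real
symmetric matrix function $H=\sm{h_1}{h_3}{h_3}{h_2}$ such that
\begin{enumerate}[label={\rm(\alph*)}]
\item $H$ is integrable on every compact subinterval of $[0,L)$;
\item $H\ge0$ and $\tr H>0$ almost everywhere;
\item $\tr H$ is not integrable on $(0,L)$.
\end{enumerate}
The \emph{Weyl coefficient} $q_H$ of the system is either the constant $\infty$ or a
\emph{Nevanlinna function}, that is, an analytic function on the upper half-plane $\C^+$ with
non-negative imaginary part. Its definition is recalled in Section~\ref{sec:weyl}.

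The behaviour of $q_H$ at $i\infty$ reflects that of $H$ at $0$. For Krein strings this was made
precise, in terms of regular variation, by Y.~Kasahara \cite{Kas75}. Further results are in
\cite{Ben89,KW10} for scalar equations and in \cite{EKT18} for canonical systems. The complete
characterisation, Theorem~\ref{main} below, is the main result of M.~Langer, R.~Pruckner and
H.~Woracek in \cite{LPW22}.

Their proof rests on the deep theorem of L.~de~Branges \cite{dB68} by which $H\mapsto q_H$ is a
bijection, and in fact a homeomorphism, after normalising the trace. They express the fundamental
solutions of power Hamiltonians by Kummer functions and show that every admissible power occurs as
a Weyl coefficient. They then analyse two different rescalings of $H$, one for each implication,
with separate arguments for rapid variation.

Our purpose is to give a shorter proof which needs none of de~Branges' inverse theory. It has three
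ingredients.
\begin{Itemize}
\item We describe $H$ by its \emph{profile}, a pair $(a_H,d_H)$ of functions of the spectral scale
  $r$. Rescaling acts on the profile as it does on $q_H$, and the cases of rapid variation become
  ordinary regular variation of $a_H$ with index $\pm1$.
\item If $q_H$ is a power, Liouville's theorem shows that the fundamental solution satisfies a
  differential equation in $z$ whose coefficient has degree at most one (Lemma~\ref{liouville}).
  Comparing this with the equation in $t$ yields the profile.
\item The leading constant requires only the decaying solution at $z=i$, which is a Laplace
  integral. Its initial value is given by Euler's beta and gamma integrals.
\end{Itemize}
We quote only the basic properties of Weyl discs, the Herglotz representation, and standard
formulae for the gamma function.

Several of these ideas have a history. Rescaling goes back to \cite{Kas75}, and it was combined with
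compactness of the set of Hamiltonians in \cite{EKT18}. The function $a_H$, the power models, the
particular rescaling we use, and the treatment of the constants in Section~\ref{sec:const} come from
\cite{LPW22}; see also \cite{LPW24}. The geometric mean that defines the scale $r$ appears
in \cite{JL99} and, for multiplicatively periodic asymptotics, in \cite{EKLY26}. Within de~Branges'
theory, power models correspond to homogeneous spaces \cite{dB62,EW24}, which also govern the
scaling limits in \cite{ELW24}. Lemma~\ref{liouville} is a continuous analogue of Laguerre's method
for semi-classical orthogonal polynomials, see \cite{Mag95}. Applying Liouville's theorem to
products of solutions is also the idea of Bennewitz's proof of the Borg--Marchenko theorem
\cite{Ben01}. The Laplace integral is the classical one for Tricomi's function
\cite[\S13.4]{NIST10}.

Section~\ref{sec:prel} contains the preliminaries, Section~\ref{sec:model} treats exact powers, and
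Section~\ref{sec:proof} deduces the theorem.

\subsection{The main theorem}

We write $f\sim g$ if $f/g\to1$ and $f\ll g$ if $f/g\to0$. Powers and arguments are principal
values.

\begin{definition}
A positive measurable function $f$ is \emph{regularly varying} at $0$ (at $\infty$) with
\emph{index} $\rho\in\R$ if, for each $\lambda>0$, $f(\lambda t)/f(t)\to\lambda^\rho$ as $t\to0$
(as $t\to\infty$). It is \emph{rapidly varying} at $0$, and has index $\infty$, if
$f(\lambda t)/f(t)\to\lambda^\infty:=0$ as $t\to0$ for each $\lambda\in(0,1)$.
\end{definition}

\begin{definition}
For a Hamiltonian $H$ put
\[
  M(t)=\begin{pmatrix}m_1(t)&m_3(t)\\ m_3(t)&m_2(t)\end{pmatrix}:=\int_0^tH(s)\dd s,
  \qquad \mft:=m_1+m_2,\qquad p:=\sqrt{m_1m_2}.
\]
We call $H$ \emph{non-degenerate} if neither $m_1$ nor $m_2$ is identically zero. Then $p$ is
continuous, increases strictly where it is positive, and tends to $\infty$ at $L$. So for every
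$r>0$ there is exactly one point $\tc(r)$ with $p(\tc(r))=1/r$. The \emph{profile} of $H$ is the
pair of functions
\[
  a_H:=\sqrt{\frac{m_1}{m_2}}\circ\tc,\qquad d_H:=\frac{m_3}{\sqrt{m_1m_2}}\circ\tc .
\]
Equivalently,
\begin{equation}\label{profile}
  M\bigl(\tc(r)\bigr)=\frac1r\begin{pmatrix}a_H(r)&d_H(r)\\ d_H(r)&1/a_H(r)\end{pmatrix},
  \qquad r>0.
\end{equation}
\end{definition}

\noindent
If $m_1,m_2>0$ on $(0,L)$, then $\tc$ is a decreasing bijection of $(0,\infty)$ onto $(0,L)$.

\begin{theorem}[Langer--Pruckner--Woracek]\label{main}
Let $H$ be a Hamiltonian for which there is no interval $(0,\varepsilon)$ on which $h_1=0$ a.e.\ or
$h_2=0$ a.e. Suppose that $\mft$ is regularly varying at $0$ with index $\sigma>0$. Then
\textup{(i)} and \textup{(ii)} are equivalent.
\begin{Enumerate}
\item We have $q_H(ri)\sim i\omega a(r)$ as $r\to\infty$, for some $\omega\in\C\setminus\{0\}$ and
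  some function $a$ that is regularly varying at $\infty$.
\item Each of $m_1,m_2$ is regularly or rapidly varying at $0$. If both are regularly varying, then
  also the limit
  \begin{equation}\label{delta}
    \delta:=\lim_{t\to0}\frac{m_3(t)}{\sqrt{m_1(t)m_2(t)}}
  \end{equation}
  exists.
\end{Enumerate}
If these conditions hold and $\rho_j$ denotes the index of $m_j$, then the following is true.
\begin{Itemize}
\item $\min\{\rho_1,\rho_2\}=\sigma$, so at most one index is infinite. If one is infinite, the
  limit \eqref{delta} exists and equals $0$.
\item The function $a_H$ satisfies $1/r\ll a_H(r)\ll r$ as $r\to\infty$ and is regularly varying at
  $\infty$ with index
  \begin{equation}\label{alpha}
    \alpha=\frac{\rho_2-\rho_1}{\rho_2+\rho_1}\qquad
    (\alpha=1\text{ if }\rho_2=\infty,\quad\alpha=-1\text{ if }\rho_1=\infty).
  \end{equation}
\item We have $\alpha^2+\delta^2\le1$ and, locally uniformly for $z\in\C^+$,
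  \begin{equation}\label{asy}
    q_H(rz)\sim i\omega_{\alpha,\delta}\Bigl(\frac zi\Bigr)^\alpha a_H(r),\qquad r\to\infty.
  \end{equation}
  The constant $\omega_{\alpha,\delta}$ is given by \eqref{omega}. It is non-zero, and
  $|\arg\omega_{\alpha,\delta}|\le\frac\pi2(1-|\alpha|)$.
\end{Itemize}
\end{theorem}

\subsection{Explicit formulae for the constants}\label{sec:const}

For $\alpha^2+\delta^2\le1$ let $\kappa:=\sqrt{1-\alpha^2-\delta^2}$ and, if $\kappa>0$,
$\nu:=-\frac\alpha2\bigl(1-\frac{i\delta}\kappa\bigr)$. Define
\begin{equation}\label{omega}
  \omega_{\alpha,\delta}:=
  \begin{cases}
    (2\kappa)^{1+\alpha}\dfrac{\Gamma(-\alpha)}{\Gamma(2+\alpha)}\cdot
      \dfrac{\Gamma(1-\bar\nu)}{\Gamma(\nu)} & \text{if }0<|\alpha|<1,\ \kappa>0,\\[2.5ex]
    (i\alpha\delta)^{1+\alpha}\dfrac{\Gamma(-\alpha)}{\Gamma(2+\alpha)}
      & \text{if }0<|\alpha|<1,\ \kappa=0,\\[2ex]
    \kappa-i\delta & \text{if }\alpha=0,\\[0.5ex]
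    1 & \text{if }|\alpha|=1.
  \end{cases}
\end{equation}
We need three properties of these numbers.

\step{192}{For fixed $\alpha$, $\omega_{\alpha,\delta}$ is non-zero and continuous in $\delta$.}
Only the transition from the first line to the second needs comment. With
$w=i\alpha\delta/(2\kappa)$ we have $1-\bar\nu=w+1+\frac\alpha2$ and $\nu=w-\frac\alpha2$. Hence
$\Gamma(1-\bar\nu)/\Gamma(\nu)\sim w^{1+\alpha}$ as $\kappa\to0$, by \cite[5.11.12]{NIST10}.

\step{193}{$\omega_{\alpha,\delta}\,\omega_{-\alpha,-\delta}=1$.}
By continuity it suffices to check the first line of \eqref{omega}. The change of signs replaces
$\nu$ by $-\bar\nu$, and $\Gamma(s+1)=s\Gamma(s)$ reduces the product to
$4\kappa^2|\nu|^2/(\alpha^2(1-\alpha^2))=1$.

\step{194}{For fixed $\alpha$, $\arg\omega_{\alpha,\delta}$ decreases strictly in $\delta$, from
$\frac\pi2(1-|\alpha|)$ to $-\frac\pi2(1-|\alpha|)$.}
For $\alpha=0$ the argument is $-\arcsin\delta$. In the first line of \eqref{omega} the reflection
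formula gives $\Gamma(1-\bar\nu)/\Gamma(\nu)=|\Gamma(1-\nu)|^2\sin(\pi\nu)/\pi$. Thus
$\omega_{\alpha,\delta}$ is a positive multiple of
$\sin\bigl(\frac{\pi|\alpha|}2(1-\frac{i\delta}\kappa)\bigr)$, and
\[
  \arg\omega_{\alpha,\delta}
  =-\arctan\Bigl[\cot\frac{\pi|\alpha|}2\cdot\tanh\frac{\pi|\alpha|\delta}{2\kappa}\Bigr].
\]
As $\delta$ increases, $\delta/\kappa$ increases strictly from $-\infty$ to $\infty$.

\section{Preliminaries}\label{sec:prel}

\subsection{Weyl discs and Nevanlinna functions}\label{sec:weyl}

The \emph{fundamental solution} $W(t,z)$ is defined by
\begin{equation}\label{W}
  \partial_tW=zWB,\qquad W(0,z)=I,\qquad
  B:=-HJ=\begin{pmatrix}-h_3&h_1\\-h_2&h_3\end{pmatrix}.
\end{equation}
It is entire in $z$, real for real $z$, and has determinant $1$. Matrices act on the Riemann sphere
by M\"obius transformations, and $\Cbar:=\C^+\cup\R\cup\{\infty\}$. We use the following basic facts
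of the direct theory; see, e.g., \cite[Chapters~1 and~3]{Rem18}.
\begin{Itemize}
\item For $z\in\C^+$ the \emph{Weyl discs} $\Omega_t(z):=W(t,z)\,\Cbar$ lie in $\Cbar$ and decrease
  with $t$. Their intersection is a single point, which is by definition $q_H(z)$.
\item If $H$ is non-degenerate, then $q_H$ is a Nevanlinna function without zeros in $\C^+$. Moreover,
  $q_H(z)=-y_2(0)/y_1(0)$ for any solution $y\ne0$ of \eqref{sys} with $\int_0^Ly^*Hy<\infty$, and
  such a solution exists.
\item Taking $\mft$ as the independent variable yields a \emph{trace-normalised} Hamiltonian
  ($L=\infty$, $\tr H=1$) with primitive $M\circ\mft^{-1}$ and the same Weyl coefficient.
\end{Itemize}
In particular, $q_H$ depends only on the curve traced out by $M$. So does the profile.

A Nevanlinna function has the Herglotz representation
$n(z)=c+bz+\int_\R\frac{1+sz}{s-z}\dd\mu(s)$, with $c\in\R$, $b=b(n)\ge0$ and a finite positive
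measure $\mu$. Direct estimates and dominated convergence give
\begin{equation}\label{nev}
  |n(z)|\le C\,\frac{1+|z|^2}{\IM z},\qquad |n'(z)|\le\frac{\IM n(z)}{\IM z},\qquad
  \lim_{r\to\infty}\frac{n(ir)}{ir}=\lim_{r\to\infty}n'(ir)=b(n).
\end{equation}

\subsection{Regular variation}

For $\rho\in[0,\infty]$ let $R_\rho$ be the class of positive, continuous, non-decreasing functions
on an interval $(0,\ell)$ that tend to $0$ at $0$ and have index $\rho$ there. The next lemma is
standard, cf.\ \cite[\S\S1.5, 2.4]{BGT89}.

\begin{lemma}\label{rules}
Let $f\in R_\rho$ and $g\in R_\tau$.
\begin{Enumerate}
\item $fg\in R_{\rho+\tau}$ and $f+g\in R_{\min\{\rho,\tau\}}$. If $\rho<\tau$, then $g\ll f$.
\item If one of $\rho,\tau$ lies in $(0,\infty)$, then $f\circ g\in R_{\rho\tau}$.
\item If $f$ is strictly increasing, then $f^{-1}\in R_{1/\rho}$, where $1/0=\infty$ and
  $1/\infty=0$.
\end{Enumerate}
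\end{lemma}

\begin{proof}
The claims on $fg$, and on $f+g$ for $\rho=\tau$, are clear. If $\rho<\tau$, the continuous function
$h=g/f$ satisfies $h(t/2)/h(t)\to2^{\rho-\tau}<1$. Hence $h\to0$ and $f+g\sim f$.

Let $0<s_n\le t_n\to0$ and $s_n/t_n\to\mu$. By monotonicity, $f(s_n)/f(t_n)\to\mu^\rho$ unless
$(\mu,\rho)$ is $(0,0)$ or $(1,\infty)$. Fix $\lambda\in(0,1)$. Applying this to the pairs
$g(\lambda x),g(x)$ gives (ii). Applied to $f^{-1}(\lambda x),f^{-1}(x)$, it shows that
$\lambda^{1/\rho}$ is the only accumulation point of their quotient as $x\to0$, which is (iii).
\end{proof}

\begin{lemma}\label{translate}
Let $H$ be as in Theorem~\ref{main}. Then $a_H$ is regularly varying at $\infty$ if and only if each
of $m_1,m_2$ is regularly or rapidly varying at $0$. In this case $\min\{\rho_1,\rho_2\}=\sigma$,
and the index of $a_H$ is \eqref{alpha}.
\end{lemma}

\begin{proof}
Put $n_j:=m_j\circ p^{-1}$. By \eqref{profile}, $n_1(x)=xa_H(1/x)$ and $n_2(x)=x/a_H(1/x)$.
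Exchanging $m_1$ and $m_2$ replaces $a_H$ by $1/a_H$, which allows us to assume $\rho_1\le\rho_2$
in one direction and $\alpha\ge0$ in the other. We use Lemma~\ref{rules} throughout.

Let $m_j\in R_{\rho_j}$ with $\rho_1\le\rho_2$. Then $\rho_1=\sigma$ and
$p\in R_{(\rho_1+\rho_2)/2}$, so $n_1$ has index $2\rho_1/(\rho_1+\rho_2)=1-\alpha$. Hence $a_H$
has index $\alpha$.

Conversely, let $a_H$ have index $\alpha\ge0$. Then $n_1\in R_{1-\alpha}$ and $n_2\in R_{1+\alpha}$,
where $\alpha\le1$ because $n_1$ is non-decreasing. Therefore
$p=(n_1+n_2)^{-1}\circ\mft\in R_{\sigma/(1-\alpha)}$. It follows that $m_2=n_2\circ p$ is regularly
or rapidly varying, and so is $m_1=n_1\circ p$ if $\alpha<1$. If $\alpha=1$, then $n_2\ll n_1$ and
hence $m_1\sim\mft$.
\end{proof}

\subsection{Rescaling and compactness}

Let $H$ be non-degenerate and $r,c>0$. Set $G:=r\sm{h_1/c}{h_3}{h_3}{ch_2}$. If $(y_1,y_2)^T$ solves
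the system for $H$ at $rz$, then $(cy_1,y_2)^T$ solves it for $G$ at $z$, and square integrability
is preserved. The function $p$ is multiplied by $r$. Consequently,
\begin{equation}\label{scale}
  q_G(z)=\frac{q_H(rz)}c,\qquad a_G(\lambda)=\frac{a_H(r\lambda)}c,\qquad
  d_G(\lambda)=d_H(r\lambda).
\end{equation}
We write $H_r$ for the Hamiltonian $G$ obtained with $c=a_H(r)$; it satisfies $a_{H_r}(1)=1$.
Similarly, the substitution $y\mapsto Jy$ shows that
\begin{equation}\label{dual}
  JHJ^{-1}\ \text{ has Weyl coefficient }-1/q_H\text{ and profile }(1/a_H,-d_H).
\end{equation}

The following lemma is the elementary part of the continuity theory for canonical systems, cf.\
\cite{EKT18} and \cite[\S5.2]{Rem18}, expressed in terms of profiles.

\begin{lemma}\label{compact}
Let $G_n$ be non-degenerate Hamiltonians with $a_{G_n}(1)=1$. There is a non-degenerate Hamiltonian
$K$ such that, along a subsequence, $a_{G_n}\to a_K$ and $d_{G_n}\to d_K$ pointwise, and
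$q_{G_n}\to q_K$ locally uniformly.
\end{lemma}

\begin{proof}
We may take the $G_n$ trace-normalised. Their primitives $M_n$ are then $1$-Lipschitz, and both
diagonal entries of $M_n(2)$ equal $1$ by \eqref{profile}. By the Arzel\`a--Ascoli theorem a
subsequence converges locally uniformly. The limit is Lipschitz and non-decreasing, so it is the
primitive of a trace-normalised Hamiltonian $K$, which is non-degenerate. The function $p$ of $K$
increases strictly where it is positive. Hence $\tc_{G_n}(r)\to\tc_K(r)$, and the profiles converge
by \eqref{profile}.

Further, $G_n\to K$ weak-$*$ in $L^\infty$. The Taylor coefficients of the fundamental solutions
$W_n(t,\cdot)$ satisfy $W_{n,k}(t)=-\int_0^tW_{n,k-1}G_nJ$. They are bounded by $t^k/k!$ and, by
induction on $k$, converge to those belonging to $K$. Thus $W_n(t,\cdot)\to W_K(t,\cdot)$ locally
uniformly. Now let $z_n\to z\in\C^+$. Since $W_n(t,z_n)^{-1}q_{G_n}(z_n)\in\Cbar$, every
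accumulation point of $q_{G_n}(z_n)$ on the sphere lies in all Weyl discs of $K$ at $z$. So
$q_{G_n}(z_n)\to q_K(z)$, which means locally uniform convergence.
\end{proof}

\section{The model situation: exact powers}\label{sec:model}

\begin{theorem}\label{model}
Let $H$ be a non-degenerate Hamiltonian with $a_H(1)=1$, and let $\alpha\in\R$. The following
conditions are equivalent.
\begin{Enumerate}
\item $a_H(r)=r^\alpha$ for all $r>0$, and $d_H$ is a constant $\delta$.
\item $q_H$ is a constant multiple of $z^\alpha$.
\end{Enumerate}
They imply that $\alpha^2+\delta^2\le1$ and $q_H(z)=i\omega_{\alpha,\delta}(z/i)^\alpha$.
If $|\alpha|=1$, then $a_H(r)=r^\alpha$ alone implies $d_H=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{model}; direct part]
Let $a_H(r)=r^\alpha$. In view of \eqref{dual} and
$\omega_{\alpha,\delta}\,\omega_{-\alpha,-\delta}=1$ we may assume that $\alpha\le0$.

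\step{192}{We identify the Hamiltonian.}
Where $p>0$, we have $m_1=p^{1-\alpha}$ and $m_2=p^{1+\alpha}$ by \eqref{profile}. Monotonicity of
$m_2$ gives $\alpha\ge-1$.

If $\alpha=-1$, then $m_2=1$ where $p>0$. After normalising the trace, $H$ is therefore $\diag(0,1)$
on $(0,1)$ and $\diag(1,0)$ on $(1,\infty)$. Hence $d_H=0$. The solution
$y=(z\max\{1-t,0\},1)^T$ gives $q_H(z)=-1/z$, as claimed.

Now let $-1<\alpha\le0$ and $d_H=\delta$. Then $M$ traces out the same curve as the primitive of
\[
  H_{\alpha,\delta}(x):=\begin{pmatrix}(1-\alpha)x^{-\alpha}&\delta\\
  \delta&(1+\alpha)x^{\alpha}\end{pmatrix},\qquad x>0.
\]
Since $M$ is non-decreasing, $H_{\alpha,\delta}\ge0$, that is, $\alpha^2+\delta^2\le1$. Thus
$q_H=q_{H_{\alpha,\delta}}$. The same applies to $H_r$, which has the same profile, so
$q_H(rz)=r^\alpha q_H(z)$ by \eqref{scale}. By the identity theorem $q_H(z)=q_H(i)(z/i)^\alpha$,
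and it remains to show that $q_H(i)=i\omega_{\alpha,\delta}$.

\step{193}{We compute $q_H(i)$ when $\kappa>0$.}
For $H_{\alpha,\delta}$ and $z=i$, the system \eqref{sys} is equivalent to
\begin{equation}\label{ode}
  y_1=f,\qquad y_2=\frac{ix^{-\alpha}}{1+\alpha}(f'+i\delta f),\qquad
  x(f''-\kappa^2f)=\alpha(f'+i\delta f).
\end{equation}
If $\alpha=0$, then $f=e^{-\kappa x}$ gives $q_H(i)=i(\kappa-i\delta)$. If $\alpha<0$, then
$\RE\nu=-\alpha/2>0$, and we set
\[
  f(x):=\int_\kappa^\infty e^{-xs}\varphi(s)\dd s,\qquad
  \varphi(s):=(s-\kappa)^{\nu-1}(s+\kappa)^{\bar\nu-1}.
\]
The function $(s^2-\kappa^2)\varphi(s)$ vanishes at $\kappa$ and has derivative
$\alpha(i\delta-s)\varphi(s)$. So one integration by parts shows that $f$ satisfies \eqref{ode}.
The corresponding solution $y$ decays exponentially. The substitution $s=\kappa(1+2u)$ turns
$y_1(0)$ into a beta integral:
\[
  y_1(0)=(2\kappa)^{-1-\alpha}\int_0^\infty u^{\nu-1}(1+u)^{\bar\nu-1}\dd u
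  =(2\kappa)^{-1-\alpha}\,\frac{\Gamma(\nu)\Gamma(1+\alpha)}{\Gamma(1-\bar\nu)}.
\]
Since $s\varphi(s)-s^{-\alpha-1}$ is integrable on $(\kappa,\infty)$, we have
$f'(x)=-\Gamma(-\alpha)x^\alpha+O(1)$ as $x\to0$. Hence $y_2(0)=-i\Gamma(-\alpha)/(1+\alpha)$, and
$q_H(i)=-y_2(0)/y_1(0)=i\omega_{\alpha,\delta}$.

\step{194}{We pass to the limit $\kappa=0$.}
Choose $\delta_n\to\delta$ with $|\delta_n|<|\delta|$ and apply Lemma~\ref{compact} to
$H_{\alpha,\delta_n}$. The limit $K$ has profile $(r^\alpha,\delta)$, so Step~\ding{192} gives
$q_H(i)=q_K(i)=\lim i\omega_{\alpha,\delta_n}=i\omega_{\alpha,\delta}$.
\end{proof}

\noindent
The inverse part rests on the following lemma. In its statement and proof a prime denotes the
derivative with respect to $z$.

\begin{lemma}\label{liouville}
Let $H$ be non-degenerate and suppose that $q:=q_H$ satisfies $zq'=\alpha q$ with $\alpha\in\R$.
Put $D:=\frac\alpha2\diag(1,-1)$. Then, for every $t$,
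\[
  A(t,z):=W^{-1}(zW'-DW)
\]
is a polynomial in $z$ of degree at most $1$.
\end{lemma}

\begin{proof}
Fix $t$. As $\det W=1$, the matrix $A$ has trace zero. Its entries are therefore, up to constant
factors, the coefficients of the quadratic form $\xi\mapsto\det(A\xi,\xi)$. So we fix
$\xi\in\R^2\setminus\{0\}$, write $W\xi=(u,w)^T$, and prove the claim for
\[
  F:=\det(A\xi,\xi)=\det(WA\xi,W\xi)=z(u'w-uw')-\alpha uw .
\]
This function is entire, and real on the real axis.

\step{192}{The function $g:=w(qw-u)$ is a Nevanlinna function.}
Complete $\xi$ to a real matrix $(\xi,\eta)$ of determinant $1$, and let
$V:=W\cdot(\xi,\eta)=\sm u{\tilde u}w{\tilde w}$. Fix $z\in\C^+$ with $w(z)\ne0$. Since
$V\Cbar=\Omega_t(z)$, there is $\tau\in\Cbar$ with
\[
  q=V\tau=\frac uw-\frac1{w(w\tau+\tilde w)},\qquad\text{that is,}\qquad
  g=-\frac1{\tau+\tilde w/w}.
\]
The pole $-\tilde w/w$ of $V$ is not in $\C^+$, because $\infty$ is not an interior point of
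$\Omega_t(z)\subseteq\Cbar$. Thus $\IM(\tilde w/w)\ge0$ and $\IM g\ge0$. At zeros of $w$ we have
$g=0$.

\step{193}{We express $F$ by Nevanlinna functions.}
If $g\equiv0$, then $w\equiv0$ or $u\equiv qw$, and in both cases $F\equiv0$. Otherwise $g$ has no
zeros in $\C^+$, by the open mapping theorem. Then $f:=u/w=V\infty$ is a Nevanlinna function, and
$q-f=g/w^2$ has no zeros. The values of $1/(f+i)$ and $1/(q+i)$ lie in one closed disc of
diameter~$1$. Their difference is therefore zero-free and bounded by $1$, so it equals $e^{ik}$ with
a Nevanlinna function $k$. In other words,
\[
  q-f=(q+i)(f+i)e^{ik}.
\]
The hypothesis $zq'=\alpha q$ now gives
\[
  F=w^2(zf'-\alpha f)=-w^2\bigl(z(q-f)'-\alpha(q-f)\bigr)
   =g\cdot\Bigl(\alpha-\frac{zq'}{q+i}-\frac{zf'}{f+i}-izk'\Bigr).
\]
By \eqref{nev}, both $|q'/(q+i)|$ and $|f'/(f+i)|$ are at most $1/\IM z$. Hence
\begin{equation}\label{F}
  |F+izgk'|\le\bigl(2+|\alpha|\bigr)\frac{|z|\,|g|}{\IM z},\qquad z\in\C^+.
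\end{equation}

\step{194}{We apply Liouville's theorem.}
By \eqref{F}, \eqref{nev} and the symmetry of $F$, we have $|F(z)|\le CR^5/|\IM z|^3$ on each circle
$|z|=R\ge1$, with $C$ independent of $R$. On this circle $|z^2-R^2|=2R|\IM z|$, so
$|(z^2-R^2)^3F(z)|\le8CR^8$. The maximum principle yields $F(z)=O(R^2)$ for $|z|\le R/2$. Thus $F$
is a polynomial of degree at most $2$. By \eqref{F} and \eqref{nev}, its coefficient of $z^2$ is
\[
  \lim_{r\to\infty}\frac{F(ir)}{(ir)^2}=-i\,b(g)\,b(k).
\]
This number is purely imaginary, while $F$ has real coefficients. So it is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{model}; inverse part]
Assume (ii). By Lemma~\ref{liouville} and $W(t,0)=I$ we have $A(t,z)=-D+zA_1(t)$, where $A_1(0)=0$.
Differentiating the definition of $A$ with the help of \eqref{W} gives
\[
  \partial_tA=z(B+AB-BA).
\]
Compare the coefficients of $z$ and $z^2$. The former give $\partial_tA_1=B-DB+BD$, that is,
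\[
  A_1=\begin{pmatrix}-m_3&(1-\alpha)m_1\\-(1+\alpha)m_2&m_3\end{pmatrix}.
\]
The latter give $A_1B=BA_1$ almost everywhere. Commuting $2\times2$ matrices of trace zero are
linearly dependent. On the interval where $p>0$ we have $A_1\ne0$, so there, almost everywhere and
with a scalar function $\theta$,
\[
  h_1=(1-\alpha)\theta m_1,\qquad h_2=(1+\alpha)\theta m_2,\qquad h_3=\theta m_3 .
\]
The first two equations show that $\theta=\partial_t\log p$. Hence the locally absolutely continuous
functions $m_1/p^{1-\alpha}$ and $m_3/p$ are constant on this interval. By \eqref{profile}, this
says that $a_H(r)/r^\alpha$ and $d_H(r)$ are constant. Since $a_H(1)=1$, we obtain (i).
\end{proof}

\begin{remark}
A reader who prefers to quote de~Branges' uniqueness theorem, as is done in \cite{LPW22}, can replace
Lemma~\ref{liouville} and the last proof by the following. If (ii) holds and $c=r^\alpha$, the
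Hamiltonian $G$ in \eqref{scale} has the same Weyl coefficient as $H$, and hence the same profile.
Setting $\lambda=1$ in \eqref{scale} gives (i).
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

Let $H$ be as in Theorem~\ref{main}. We apply Lemma~\ref{compact} to the rescalings $H_r$ and use
\eqref{scale}. Every sequence $r_n\to\infty$ then has a subsequence along which
\begin{equation}\label{limits}
  \frac{a_H(r_n\lambda)}{a_H(r_n)}\to a_K(\lambda),\qquad
  d_H(r_n\lambda)\to d_K(\lambda),\qquad
  \frac{q_H(r_nz)}{a_H(r_n)}\to q_K(z),
\end{equation}
for all $\lambda>0$ and locally uniformly for $z\in\C^+$. Here $K$ is non-degenerate and $a_K(1)=1$;
we call every such $K$ a \emph{limit Hamiltonian}. If one of the three limits in \eqref{limits} is
the same for all limit Hamiltonians, then it is attained as $r\to\infty$ without passing to
sequences. Note also that \eqref{delta} is the limit of $d_H(r)$ as $r\to\infty$.

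\subsection{Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{main}}

Let $q_H(ri)\sim i\omega a(r)$, where $a$ has index $\alpha$, and let $K$ be a limit Hamiltonian.
Since $q_K(i)\ne0$,
\[
  \frac{q_K(\lambda i)}{q_K(i)}=\lim_{n\to\infty}\frac{q_H(\lambda r_ni)}{q_H(r_ni)}=\lambda^\alpha,
  \qquad\lambda>0.
\]
By the identity theorem $q_K$ is a multiple of $z^\alpha$. Theorem~\ref{model} shows that
$a_K(\lambda)=\lambda^\alpha$, that $d_K$ is a constant $\delta$, and that
\[
  i\omega_{\alpha,\delta}=q_K(i)=i\omega\lim_{n\to\infty}\frac{a(r_n)}{a_H(r_n)}.
\]
Thus $\arg\omega_{\alpha,\delta}=\arg\omega$. By \ding{194} in Section~\ref{sec:const} this
determines $\delta$, so all limit Hamiltonians have the same profile. Hence $a_H$ is regularly
varying and $d_H(r)\to\delta$. Now (ii) follows from Lemma~\ref{translate}.

\subsection{Proof of (ii)$\Rightarrow$(i) and of the remaining statements}

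Assume (ii). By Lemma~\ref{translate}, $\min\{\rho_1,\rho_2\}=\sigma$ and $a_H$ is regularly varying
with the index $\alpha$ from \eqref{alpha}. So every limit Hamiltonian has
$a_K(\lambda)=\lambda^\alpha$. If $\rho_1$ and $\rho_2$ are finite, then $d_K=\delta$ by assumption.
If one of them is infinite, then $|\alpha|=1$, and $d_K=0$ by Theorem~\ref{model}. In that case the
limit \eqref{delta} therefore exists and $\delta=0$.

In both cases Theorem~\ref{model} gives $\alpha^2+\delta^2\le1$ and
$q_K(z)=i\omega_{\alpha,\delta}(z/i)^\alpha$ for every limit Hamiltonian. This proves \eqref{asy},
and (i) is the case $z=i$. The stated properties of $\omega_{\alpha,\delta}$ were verified in
Section~\ref{sec:const}. Finally, by \eqref{profile},
\[
  \frac{a_H(r)}r=m_1\bigl(\tc(r)\bigr)\to0,\qquad
  \frac1{ra_H(r)}=m_2\bigl(\tc(r)\bigr)\to0,\qquad r\to\infty.
\]
The proof of Theorem~\ref{main} is complete.\qed

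\end{document}
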